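\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\x}{{\tt x}}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Niho Permutation Trinomials in Odd Characteristic]{Determination of All but Finitely Many Types of Niho Permutation Trinomials in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$. For all but finitely many primitive exponent types, we determine the permutation trinomials of $\F_{q^2}$ of the form $\x^rh(\x^{q-1})$, with arbitrary coefficients, when $q$ is large compared with the type. The excluded finite set does not depend on $p$. For polynomials with any fixed number of terms and large $p$, we show that the induced permutation of the $(q+1)$st roots of unity is a power map followed by a rational function of bounded degree.
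\end{abstract}

\maketitle

\section{Introduction}

A polynomial over a finite field is a {\em permutation polynomial} (PP) if it acts bijectively on that field. Many of the known sparse PPs of $\F_{q^2}$ have the {\em Niho form} $\x^rh(\x^{q-1})$. Hou \cite{Hou} found all PPs of $\F_{q^2}$ of the form $a\x+b\x^q+\x^{2q-1}$ with $a,b\in\F_{q^2}$, and he proposed the determination of similar types of trinomials as the next goal.

In odd characteristic this program has mostly advanced one type at a time. The trinomials $\x+a\x^{q(q-1)+1}+b\x^{2(q-1)+1}$ are treated in \cite{BT,HTZ,Tim}. The trinomials $\x^{(p-1)q+1}+a\x^{pq}+b\x^{q+p-1}$ have been studied for small $p$ or special coefficients; see \cite{BPS} and its references. Ding and Zieve \cite{DZ1} settled an infinite class of quadrinomials whose exponents depend on a power of $p$. To our knowledge, no general result says which types can occur.

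In this paper the exponents vary along with the coefficients. The results are stated in Section~2. Theorem~A shows that, apart from finitely many types, every Niho permutation trinomial over a sufficiently large field of odd order belongs to one of two explicit classes. The finite set of excluded types is the same for all odd $p$. Theorem~B is a finiteness theorem for any number of terms in large characteristic. We do not compute the constants in these theorems, and we do not determine the PPs of the excluded types.

The new assertion in Theorem~A is the necessity of the conditions. The two classes themselves are instances of constructions of Zieve \cite{Zie09,Zie13}; see also \cite{FFLW}, and see \cite{DZ2} for the use of exponents that are signed sums of three powers of $p$.

By the Weil bound, a PP of the kind we consider gives an exceptional rational function. In Section~3 we show that the ramification of such a function is concentrated in few fibers. The proof uses the distinguishing numbers introduced by Babai \cite{Bab}, and it also controls wild ramification. The ramification of a sparse function, on the other hand, tends to be spread over many fibers. To exploit this we lift sparse polynomials to several variables, an idea that goes back to Schinzel. For related results in characteristic $0$, see \cite{AS,ASZ,FZ}. Theorem~A is proved in Section~4 and Theorem~B in Section~5. The former depends on the classification of finite simple groups through a theorem of Burness and Guralnick \cite{BG}; the latter does not.

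Throughout, $q$ is a power of an odd prime $p$, $K=\overline{\F}_p$, and $\mu_{q+1}=\{z\in K:z^{q+1}=1\}$. We write $\theta=z\,\frac d{dz}$.

\section{Theorems A and B}

Let $r,m_1,\dots,m_t$ be odd integers, with the $m_i$ distinct, and let
\begin{equation}\label{f}
f=\sum_{i=1}^ta_i\x^{\,r+\frac{r-m_i}2(q-1)},\qquad a_i\in\F_{q^2}^*,
\end{equation}
where the exponents are replaced by positive residues modulo $q^2-1$. Every PP of Niho form can be written in this way. We call $(m_1,\dots,m_t)$ the {\em type} and $M=\max|m_i|$ the {\em height} of \eqref{f}. For example, the trinomials of \cite{Hou} have type $(1,-1,-3)$. Put
\begin{equation}\label{g}
A=\sum_ia_iz^{\frac{M+m_i}2},\qquad B=\sum_ia_i^qz^{\frac{M-m_i}2},\qquad g=\frac AB.
\end{equation}
Then $f(x)^{1-q}=g(x^{1-q})$ whenever $f(x)\ne0$. By the standard criterion \cite[Lemma~2.1]{Zie09}, $f$ is a PP of $\F_{q^2}$ if and only if
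\begin{equation}\label{crit}
\gcd(r,q-1)=1,\quad A\text{ has no root in }\mu_{q+1},\quad g\text{ permutes }\mu_{q+1}.
\end{equation}
Multiplying the type by an odd $d>0$ replaces $z$ by $z^d$, which only adds the condition $\gcd(d,q+1)=1$. So it suffices to consider {\em primitive} types, those with $\gcd(m_1,\dots,m_t)=1$. Replacing $f$ by $f^q$ negates the type.

\medskip
\noindent{\bf Theorem A.} {\em There is an absolute constant $M_0$ with the following property. Let $f$ be a trinomial \eqref{f} of primitive type and height $M>M_0$, and let $q\ge4M^4$. Then $f$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$ and, after reordering the terms and possibly replacing $f$ by $f^q$, one of the following holds.
\begin{itemize}
\item[(i)] The type is $(j+2k,\,j-2k,\,j)$ with $j,k>0$; $a_1=a_2^qa_3^{1-q}$; $\gcd(j,q+1)=1$; and $a_1z^{2k}+a_3z^k+a_2$ has no root in $\mu_{q+1}$.
\item[(ii)] The type is $(j+2k,\,j-2k,\,-j)$, where $\{j,k\}=\{1,Q\}$ for a power $Q>1$ of $p$, and
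\[
(a_1:a_2:a_3)=(1:c^{2k}:2\epsilon c^{j+k}),\qquad \epsilon=\pm1,\quad c^{q+1}=\pm1.
\]
Moreover, either $c^{q+1}=-1$ and $\gcd(j+2\epsilon k,q+1)=1$, or $c^{q+1}=\epsilon=1$ and $\gcd(j+2k,q-1)=1$.
\end{itemize}}

\noindent{\bf Theorem B.} {\em For each $t$ there is a constant $C(t)$ with the following property. Let $f$ be a PP of $\F_{q^2}$ of the form \eqref{f}, where $p>M$ and $q\ge4M^4$. Then
\[
g=G(z^k)\quad\text{for some $k\ge1$ and $G\in K(z)$ with $\deg G\le C(t)$.}
\]
In particular, if the type is primitive and $\gcd(A,B)=1$, then $M\le C(t)$.}

\medskip
As an illustration, $\x^{(p-1)q+1}+a\x^{pq}+b\x^{q+p-1}$ has type $(2-p,-p,p-2)$. By Theorem~A, if $p>M_0$ and $q\ge 4p^4$, it is not a PP of $\F_{q^2}$ for any $a,b\in\F_{q^2}^*$. Class (ii) shows that the hypothesis $p>M$ cannot be removed from Theorem~B.

\section{Exceptional Rational Functions}

\subsection{Orbitals and ramification}\

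Let $g\in K(z)$ be separable of degree $n$. It is {\em exceptional} if, in suitable coordinates on the source and the target, it is defined over a finite field $\F$ over which no component of the curve $g(x)=g(y)$ in $\PP^1\times\PP^1$, other than the diagonal, is defined. Conjugacy and decompositions will always refer to this $\F$-structure. We use the following standard facts \cite{FGS,GMS,GTZ}: an exceptional function permutes $\PP^1(\F)$; both factors in a decomposition of an exceptional function are exceptional; a function of degree $2$ is not exceptional.

\begin{lem}\label{weil}
If \eqref{f} is a PP, $q\ge4M^4$, and the function $g$ in \eqref{g} is separable, then $g$ is exceptional over $\F_q$, with Frobenius map $z\mapsto z^{-q}$. In particular, $0$ and $\infty$ are conjugate.
\end{lem}

\begin{proof}
The function $g$ commutes with $z\mapsto z^{-q}$, and a change of coordinate that takes $\mu_{q+1}$ to $\PP^1(\F_q)$ turns this map into the usual Frobenius map. A nondiagonal component defined over $\F_q$ has bidegree $(k,k)$ with $k<M$. By \cite{AP} it has at least $q+1-2(k-1)^2\sqrt q>2k$ rational points. At most $2k$ of them are on the diagonal, contrary to \eqref{crit}.
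\end{proof}

For the rest of this subsection and the next, $g$ is exceptional. Let $\Omega$ be the set of roots of $g(z)={\tt t}$, and let $\Gamma\trianglelefteq\widehat\Gamma$ be the Galois groups of this equation over $K({\tt t})$ and $\F({\tt t})$. The orbits of $\Gamma$ on $\Omega^2$ are called {\em orbitals}. An orbital of size $nk$ has {\em valency} $k$, and it corresponds to a component of $g(x)=g(y)$ of bidegree $(k,k)$. Exceptionality says that $\widehat\Gamma$ fixes no nondiagonal orbital. Hence:
\begin{equation}\label{half}
\begin{minipage}{0.85\textwidth}
in a $\widehat\Gamma$-invariant set of nondiagonal orbitals, each orbital has at most half of the total valency.
\end{minipage}
\end{equation}
Following \cite{Bab}, we say that $\gamma\in\Omega$ {\em distinguishes} $\alpha$ and $\beta$ if $(\gamma,\alpha)$ and $(\gamma,\beta)$ lie in different orbitals. Let $D(\alpha,\beta)$ be the number of such $\gamma$. If an element of $\Gamma$ fixes $\gamma$ and takes $\alpha$ to $\beta$, then $\gamma$ does not distinguish them.

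Let $e_P$ and $d_P$ be the ramification index and the different exponent of $g$ at $P\in\PP^1(K)$. Put
\[
s(T)=\sum_{g(P)=T,\ e_P>1}e_P,\qquad d(T)=\sum_{g(P)=T}d_P.
\]
Then $s(T)\le2d(T)$ and $\sum_Td(T)=2n-2$. For each $T$, extend the normalized valuation of $K({\tt t})$ at $T$ to a valuation $v$ of the splitting field. The orbits of the inertia group $I_T$ on $\Omega$ are sets $\Omega_P$ of size $e_P$, one for each $P\in g^{-1}(T)$. A {\em ramified pair} at $P$ is an ordered pair of distinct elements $\alpha,\beta\in\Omega_P$. Its {\em weight} is $v(\alpha-\beta)$, where the roots are expressed in a local parameter at $P$.

The weights at $P$ add up to $d_P$. The weights of all the ramified pairs in an orbital of valency $k$, taken over all $P$, add up to $2k$, since this sum is the intersection number of the corresponding component with the diagonal.

\begin{lem}\label{key}
Let $\eta\ge2$. The pairs $\alpha\ne\beta$ with $D(\alpha,\beta)\le\eta$ form orbitals of total valency at most $2\eta-4$. Hence the ramified pairs with $D\le\eta$ have total weight at most $4\eta-8$. In particular,
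\[
\sum_{s(T)\le\eta}d(T)\le4\eta-8.
\]
\end{lem}

\begin{proof}
These pairs form a symmetric $\widehat\Gamma$-invariant relation $R$, of valency $\kappa$ say. Assume $\kappa>0$. Count the triples $(\alpha,\beta,\gamma)$ such that $(\alpha,\beta),(\alpha,\gamma)\in R$ and $\gamma$ does not distinguish $\alpha$ and $\beta$. Since $\alpha$ itself distinguishes them, there are at least $n\kappa(\kappa-\eta+1)$ triples. On the other hand, $(\gamma,\beta)$ lies in the orbital of $(\gamma,\alpha)$, so by \eqref{half} there are at most $n\kappa(\frac\kappa2-1)$. Thus $\kappa\le2\eta-4$. Finally, a ramified pair over $T$ has $D\le s(T)$, because $I_T$ moves only $s(T)$ roots.
\end{proof}

\begin{lem}\label{val}
Let $P\ne P'$ lie in one fiber. Every component through $(P',P)$ or $(P,P')$ has valency at least $e_P/\gcd(e_P,e_{P'})$. In particular, if $\gcd(e_P,e_{P'})=1$, then $e_P<n/2$.
\end{lem}

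\begin{proof}
Each orbit of the inertia group on $\Omega_{P'}\times\Omega_P$ has size divisible by $e_P$ and by $e_{P'}$. The last claim follows from \eqref{half}.
\end{proof}

\begin{lem}\label{min}
If $g$ is indecomposable, then each nonidentity element of $\Gamma$ moves at least $2n/3$ roots, unless $n$ is a power of $2$ and the element is an involution that moves exactly $n/2$ roots.
\end{lem}

\begin{proof}
The group $\widehat\Gamma$ is primitive. By \cite[Theorem~4]{BG}, a primitive group with a nonidentity element moving fewer than $2n/3$ points is of one of two kinds. It may be affine of degree a power of $2$. Then the fixed points of an element form an affine subspace, and the claim follows.

Otherwise it lies in $L\wr S_k$ ($k\ge1$) in product action and has socle $S^k$, where $L$ is almost simple with socle $S$. Here $L$ is an alternating or symmetric group acting on subsets of a given size or on partitions into two halves, or $M_{22}{:}2$ on $22$ points, or one of the classical groups in \cite[Table~2]{BG}. In each case $S$ has a nondiagonal orbital that is $L$-invariant. For alternating $S$, take the pairs that differ by one exchange of elements. In the other cases $S$ has rank $2$, or rank $3$ with distinct subdegrees. The $k$th Cartesian power of this orbital is a $\widehat\Gamma$-invariant orbit of $S^k$. Since $S^k\le\Gamma$, this contradicts exceptionality.
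\end{proof}

\subsection{Wild points}\

Let $e_P=\nu Q$, where $Q$ is a power of $p$ and $p\nmid\nu$. The point $P$ is {\em wild} if $Q>1$. The wild inertia group has $\nu$ orbits of size $Q$ on $\Omega_P$, and $\alpha,\beta$ lie in the same orbit if and only if $v(\beta/\alpha-1)>0$. We then call the pair {\em wild}. The other ramified pairs at $P$ have total weight $e_P-Q$.

We say that a wild point $P$ over $T$ has {\em shape} $(\nu Q,\delta)$ and {\em constant} $\rho$ if $p\nmid\delta$ and, for some local parameter $w$ at $P$,
\[
g-T=\rho\,w^{\nu Q}(1+w^\delta+\text{higher terms}).
\]
The wild pairs at $P$ then have total weight $Q+\delta-1$. If $g-T=c\,w^{\nu Q}(1+c'w+\cdots)$ with $cc'\ne0$, the shape is $(\nu Q,1)$ and $\rho=c/c'^{\,\nu Q}$.

\begin{lem}\label{loc}
Let $(\alpha,\beta)$ be a wild pair at $P$, let $P'$ lie in the same fiber, and let $N$ be the number of $\gamma\in\Omega_{P'}$ that distinguish $\alpha$ and $\beta$. If $P'$ is not wild, then $N=0$. If $P$ has shape $(\nu Q,\delta)$ and constant $\rho$, the following also hold.
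\begin{itemize}
\item[(i)] The orbit of $\beta$ under the stabilizer of $\alpha$ in $I_T$ has size at least $(Q-1)/\gcd(\delta,Q-1)$.
\item[(ii)] If $\gcd(\delta,Q-1)=1$ and $e_{P'}=e_P$, then $N\le2\nu$.
\item[(iii)] If $P'$ has shape $(\nu'Q,\delta)$ and constant $\rho'$, and if $\nu\ne\nu'$ or $\rho^\delta\ne\rho'^{\,\delta}$, then $N=0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $I=I_T=I_1\rtimes C$, where $I_1$ is the wild inertia group and $C$ is cyclic. Let $O$ be the $I_1$-orbit of $\alpha$. The first claim holds because $I_1$ fixes the roots at points that are not wild.

(i) Put $\beta=\alpha(1+\xi)$ and expand $\alpha^{-\nu Q}(g(\beta)-g(\alpha))$ in powers of $\xi$. For $0<i<Q$ the coefficient of $\xi^i$ has valuation at least $\delta v(\alpha)$, with equality for $i=1$. The coefficient of $\xi^Q$ is a unit. Hence $v(\xi)=\delta v(\alpha)/(Q-1)$, which gives the required bound for the degree of $\beta$ over $K((\alpha))$.

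(ii) By (i), the stabilizer $J=I_1C^\nu$ of $O$ is $2$-transitive on $O$. So its normal $p$-subgroup $I_1$ induces a regular group on $O$. For $\gamma\in\Omega_{P'}$, the stabilizers $I_\alpha$ and $I_\gamma$ have index $Q$ in $J$, so each contains a $J$-conjugate of $C^\nu$. From $I_\alpha$ we see that every such conjugate fixes one point of $O$ and is transitive on the others. Therefore $\gamma$ can distinguish $\alpha$ and $\beta$ only if $I_\gamma$ fixes $\alpha$ or $\beta$. Each $I_\gamma$ fixes at most one point of $O$. Since $I_1$ is transitive on $O$, each point of $O$ is fixed by $I_\gamma$ for at most $e_{P'}/Q=\nu$ elements $\gamma$.

(iii) The elements of $O$ are the roots at $P$ of the form $\beta=\lambda\gamma^{\nu'/\nu}(1+\xi)$ with $v(\xi)>0$, for a fixed $\lambda\in K$ with $\lambda^{\nu Q}=\rho'/\rho$. We have $(1+\xi)^{\nu Q}-1=\gamma^\delta-\beta^\delta+\cdots$, and by hypothesis the leading terms do not cancel. Thus $Qv(\xi)=\delta\min(\nu,\nu')\,v(\gamma^{1/\nu})$, so $\beta$ has degree at least $Q$ over $K((\gamma^{1/\nu}))$. Its conjugates lie in $O$. Hence $O$ lies in one orbit of $I_\gamma$.
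\end{proof}

\subsection{Sequences of sparse polynomials}\label{seq}\

Both theorems are proved by considering a sequence of counterexamples. The symbols $O$, $o$, $\gg$, $\asymp$, $\sim$ refer to that sequence. The prime $p$ may vary along it, and we pass to subsequences without comment.

Suppose that each member of the sequence comes with a list of $N$ integer exponents, where $N$ is fixed. We may assume that each integral linear relation among them holds either for all late members or for no late member. The quotient of $\mathbb Z^N$ by the relations that hold is a lattice $\Lambda$. The exponents define homomorphisms $\ell:\Lambda\to\mathbb Z$, and for each fixed $w\ne0$ we eventually have $\ell(w)\ne0$. Let $\|\ell\|$ be the maximum of $|\ell|$ on a fixed basis. We may assume that $\ell/\|\ell\|$ converges. Call $w\in\Lambda$ {\em small} if $\ell(w)=o(\|\ell\|)$, and {\em large} otherwise.

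Let $K[\Lambda]$ be the Laurent polynomial ring with monomials $X^w$. Write $F|$ for the image of $F$ under $X^w\mapsto z^{\ell(w)}$. Polynomials with the given exponents lift to $K[\Lambda]$ with bounded support, and $\theta$ lifts by $\theta X^w=\ell(w)X^w$. If $U$ divides $\theta U$, then $\theta U$ is a constant multiple of $U$, so $\ell$ is constant modulo $p$ on the support of $U$.

\begin{lem}\label{gcd}
If $F_1,F_2\in K[\Lambda]$ are coprime and supported in a fixed finite set, then $F_1|$ and $F_2|$ have $o(\|\ell\|)$ common zeros in $K^*$, counted with multiplicity. The estimate is uniform in $F_1,F_2$.
\end{lem}

\begin{proof}
Let $d$ be the rank of $\Lambda$; we may assume $d\ge2$. Regard $F_1,F_2$ as coprime polynomials in $d$ variables. Modulo $(F_1,F_2)$, the polynomials of degree at most $R$ span a space of dimension $O(R^{d-2})$. Fix $\varepsilon>0$. Among the monomials of degree at most $R$, there are $\gg\varepsilon R^{d-1}$ whose $\ell$-values lie in one interval of length $\varepsilon\|\ell\|$. For a large $R$ depending only on $\varepsilon$, a nontrivial combination $F$ of these lies in $(F_1,F_2)$. Eventually $F|\ne0$, and then $F|$ has at most $\varepsilon\|\ell\|$ zeros in $K^*$.
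\end{proof}

\section{Proof of Theorem A}

\subsection{Sufficiency}\label{suff}\

This part holds for all odd $q$. If the type and the coefficients are as in (i), then $g$ is a constant times $z^j$, and \eqref{crit} is equivalent to the remaining conditions.

Let the type and the coefficients be as in (ii), and put $Z=z/c$. Then $A$ and $B$ are constant multiples of $Z^{j+2k}+Z^j+2\epsilon Z^k$ and $1+Z^{2k}+2\epsilon Z^{j+k}$. The sum and the difference of these two polynomials are
\[
(Z^j\pm1)(Z^k\pm\epsilon)^2=(Z\pm1)^j(Z\pm\epsilon)^{2k}.
\]
Hence $g$ is a degree one function of $\lambda^{j+2\epsilon k}$, where $\lambda=(z+c)/(z-c)$. A root of $A$ in $\mu_{q+1}$ is also a root of $B$, so there is one exactly when $\epsilon=-1$ and $c^{q+1}=1$. The function $\lambda$ maps $\mu_{q+1}$ onto $\{y:y^{q+1}=-1\}$ if $c^{q+1}=-1$, and onto $\{y:y^q=-y\}\cup\{\infty\}$ if $c^{q+1}=1$. So \eqref{crit} is again equivalent to the remaining conditions.

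\subsection{Necessity, first reductions}\

Assume that there is a sequence of permutation trinomials of primitive type, with $q\ge4M^4$ and $M\to\infty$, that satisfy neither (i) nor (ii). We derive a contradiction.

We need three facts about trinomials $H_1$ and $H_2$ with exponents $0,\sigma,\tau$ and $0,\tau-\sigma,\tau$, where $0<\sigma<\tau$ and $\gcd(\sigma,\tau)=1$.
\begin{itemize}
\item[(T1)] $\deg\gcd(H_1,H_1')\le1$, and $H_1$ is squarefree if two of its exponents are congruent modulo $p$.
\item[(T2)] $\deg\gcd(H_1,H_2)\le2$.
\item[(T3)] $H_1$ is not the product of a polynomial of degree at most $2$ and a nonconstant polynomial in $y^i$ with $i\ge3$.
\end{itemize}
Indeed, $y\mapsto(y^\sigma,y^\tau)$ is a closed embedding of $K^*$ in $(K^*)^2$. There $H_1=0$ and $yH_1'=0$ are distinct lines, and $H_2=0$ is an irreducible conic. At a multiple root, the terms of $H_1$ are proportional to $(\tau-\sigma,-\tau,\sigma)$. This gives (T1) and (T2). Counting terms gives (T3).

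We may assume $M=\max m_i$. Write
\[
A=z^mH(z^e),\qquad B=H^*(z^e),\qquad M=m+e\tau,
\]
where $m\ge0$ and $H,H^*$ have the exponents of $H_1,H_2$. Since the type is primitive, $\gcd(m,e)=1$. Let $H_0=H/\gcd(H,H^*)$ and $\tau_0=\deg H_0\ge\tau-2$. If $\tau_0=0$, then $\tau=2$, and (i) holds by \S\ref{suff}. So $\tau_0\ge1$, and $n=\deg g=m+e\tau_0\ge M/3$.

If $g\in K(z^i)$, then $i\mid m$ and $H_0\in K[y^i]$. By (T3) this is impossible for $i\ge3$. So $g$ is separable, and it is exceptional by Lemma~\ref{weil}. This excludes $i=2$ as well. Since $0$ and $\infty$ are conjugate, we obtain:
\begin{equation}\label{tot}
\text{no right factor of $g$ of degree $>1$ is totally ramified at $0$ or $\infty$.}
\end{equation}
If $m>0$, a right factor $h$ of $g$ can be normalized so that $h(0)=0$ and $h(\infty)=\infty$, and its poles are conjugate to its zeros. Then
\begin{equation}\label{sq}
\text{$h$ has a zero of odd order,}
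\end{equation}
for otherwise $K(\sqrt h)$ would be a Frobenius stable subfield of $K(z)$, and $h$ would have a left factor of degree $2$.

If $e=1$, the common roots of $A$ and $B$ are permuted by $z\mapsto z^{-q}$ without fixed points. So there are none, or there are two distinct ones. Consequently,
\begin{equation}\label{odd}
\text{$n$ is odd if $e=1$ or $e$ is even.}
\end{equation}

\medskip
$1^\circ$ We claim that $p\nmid e$. Suppose that $e=Qe'$, where $Q>1$ is a power of $p$ and $p\nmid e'$. Then $p\nmid m$. A root $y$ of $H_0$ of multiplicity $\nu\le2$ gives $e'$ zeros $P$ of $g$, namely the solutions of $P^e=y$. Substituting $z=P(1+w)$ shows that $P$ has shape $(\nu Q,1)$ and constant $\rho=c_yP^m$, where $c_y$ depends only on $y$. For all but at most three $y$ we have $\nu=1$ and
\[
c_y=m^{-Q}e'\,yH'(y)/H^*(y).
\]
By \eqref{sq}, one of the indices $\nu Q$ is prime to $m$, so $m<n/2$ by Lemma~\ref{val}. The wild pairs over $0$ therefore have total weight at least $(n-m)/2>n/4$.

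We show that $O(\sqrt M)$ points $P$ have any given constant $\rho$. Each $y$ accounts for at most one, since $\gcd(m,e)=1$. By the pigeonhole principle there are integers $i_0,i_1,i_2=O(\sqrt M)$, not all zero, with $i_0m=e(i_1\sigma+i_2\tau)$. Thus $\rho$ determines the value of
\[
(y^\sigma)^{i_1}(y^\tau)^{i_2}\bigl(yH'/H^*\bigr)^{i_0}.
\]
This is a function of degree $O(\sqrt M)$ on the line $H=0$ in $(K^*)^2$. It is clearly nonconstant if $i_0=0$. It is also nonconstant if $i_0\ne0$, because on that line $H^*$ has two zeros, counted with multiplicity, while $yH'$ has at most one. This proves the estimate.

By Lemma~\ref{loc}, every wild pair over $0$ has $D=O(\sqrt n)$. This contradicts Lemma~\ref{key}.

\medskip
$2^\circ$ We claim that $m\le2$, and that $m\le1$ if $H$ is squarefree. Suppose not. Let $h$ be an indecomposable right factor of $g$, normalized as above, with a zero of order $m'$ at $0$. By \eqref{tot}, $h$ has other zeros. These are zeros of $g$ of order at most $2$. Hence either $m'=m$, or else $m'=m/2$, $H$ has a double root, and the other zeros of $h$ are simple. So $m'\ge3$, or $m'=2$ and the other zeros are simple. In both cases the inertia group of $h$ over $0$ has a nonidentity element that moves at most $m'$ roots. But $m'<\frac12\deg h$ by \eqref{sq} and Lemma~\ref{val}. This contradicts Lemma~\ref{min}.

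\medskip
$3^\circ$ We claim that $\tau\to\infty$. Suppose that $\tau$ is bounded, so that $e\to\infty$ and $m\in\{1,2\}$. The fibers over $0$ and $\infty$ are tame, so $\sum_{T\in K^*}d(T)$ equals $2e\tau_0$, or $2e(\tau_0-1)$ if $H_0$ has a double root. It is thus at least $2e$. The critical points in $K^*$ are the roots of a polynomial of degree at most $2\tau$ in $z^e$, and $z$ is determined by $z^e$ and $g(z)\in K^*$. Hence $s(T)\le4\tau$ for $T\in K^*$, contrary to Lemma~\ref{key}.

\medskip
We now have
\begin{equation}\label{state}
e=o(n),\qquad n\sim M,\qquad s(0)=s(\infty)=o(n).
\end{equation}
Write $g=g_1\circ g_2$, with $g_1$ indecomposable of degree $n_1\ge3$. Call the branch points of $g_1$ {\em heavy}. Lemma~\ref{min} and the Riemann--Hurwitz formula for $g_1$ give the following.
\begin{itemize}
\item[(H1)] An element of $\Gamma$ that moves fewer than $n/2$ roots acts trivially on the roots of $g_1={\tt t}$. In particular, $s(T)\ge n/2$ for heavy $T$. If $n$ is odd, $n/2$ may be replaced by $2n/3$.
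\item[(H2)] $\sum_{T\text{ heavy}}d(T)\ge(2n_1-2)\,n/n_1\ge4n/3$.
\end{itemize}
By \eqref{state}, heavy values lie in $K^*$. Put $\Phi_T=A-TB$. Its possible exponents are the numbers $(M\pm m_i)/2$, of which four or six are distinct. The next lemma is used in both cases. From now on, for an integer $k$ divisible by $p$, we write $k=Qk'$, where $Q$ is a power of $p$ and $p\nmid k'$.

\begin{lem}\label{frob}
Let $x=z^j$ and $u=z^k$, where $\gcd(j,k)=1$, $p\mid k$ and $k\gg n$. Suppose that a degree one function of $g$ that vanishes over $T$ equals $E(u)F_1(x,u)/F_2(x,u)$, where $1\le\deg E\le2$, $E(0)\ne0$, and $F_1,F_2$ are polynomials of degree at most $2$ in $x$. Assume that all wild points over $T$ are zeros of $E(z^k)$. Assume also that for each root $u_0$ of $E$, the polynomials $F_1(x,u_0)$ and $F_2(x,u_0)$ are coprime with nonconstant quotient $\phi(x)$.

If $P^k=u_0$ is a root of $E$ of multiplicity $\nu$, then $e_P=\nu Q+\operatorname{ord}_{P^j}\phi$, and $P^j$ is a zero, a pole or a critical point of $\phi$.
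\end{lem}

\begin{proof}
With $z=P(1+w)$ we have $u-u_0=k'u_0w^Q+O(w^{2Q})$. Since $Q>2$, this gives the formula for $e_P$. So all wild points over $T$ have index $\nu Q$. The $k'$ points $P$ that belong to $u_0$ have distinct values of $x$. If $x=P^j$ is not a zero, a pole or a critical point of $\phi$, then $P$ has shape $(\nu Q,1)$, and its constant is a fixed multiple of
\[
\phi\cdot\bigl(\phi/x\phi'\bigr)^{\nu Q}.
\]
This function of $x$ has degree $O(Q)$ and nonzero derivative. If there is one such point, there are $\gg k'$ of them, and their wild pairs have total weight $\gg n$. By Lemma~\ref{loc}(ii), these pairs have $D=O(k')$. By (ii) and (iii) together, they have $D=O(Q)$. Hence $D=O(\sqrt n)$, contrary to Lemma~\ref{key}.
\end{proof}

\subsection{Necessity, the case of four exponents}\

Let the exponents be $0<j<k<M=j+k$. Then $\gcd(j,k)=1$ and $e=1$, so $n\in\{M,M-2\}$ is odd. With $x=z^j$ and $u=z^k$,
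\[
\Phi_T=c_0+c_1x+c_2u+c_3xu.
\]
For $T\in K^*$ we have $c_0c_3\ne0$ if $m>0$, and $c_1c_2\ne0$ if $m=0$.

Suppose that $c_0c_3\ne c_1c_2$ and that $\Phi_T$ has at least three terms. Then $\Phi_T$ is irreducible in $K[x^{\pm1},u^{\pm1}]$ and does not divide $\theta\Phi_T$. By B\'ezout's theorem, its multiple roots in $K^*$ have bounded total multiplicity. At most one of $0,\infty$ lies over $T$, and then with index $j$. So $s(T)\le j+O(1)$, and $T$ is not heavy. If $c_0c_3=c_1c_2$ and $p\nmid k$, then likewise $s(T)\le j+2$. Thus, up to a constant factor, a heavy $T$ has one of the following forms.
\begin{itemize}
\item[(a)] $\Phi_T=(u-u_0)(x-x_0)$, where $u_0x_0\ne0$ and $p\mid k$.
\item[(b)] $\Phi_T=z^l-c$ with $l=k+j$ and $m>0$, or $\Phi_T=z^j(z^l-c)$ with $l=k-j$ and $m=0$.
\end{itemize}
At most one $T$ has form (b).

\medskip
$1^\circ$ We claim that if a heavy $T$ has form (b), then $m=0$, the only ramified points over $T$ are $0$ and $\infty$, and $\deg g_2=1$.

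Suppose that $p\mid l$. Then $p\nmid jk$, so $T$ is the only heavy value. Write $g-T=(z^l-c)/B_0$, so that $\theta g=-(z^l-c)\,\theta B_0/B_0^2$. Here $\theta B_0$ is a binomial whose exponents differ by the one of $k\pm j$ that is not $l$. Its nonzero roots are simple, and at most one is a root of $z^l-c$. Hence $d(T)\le M+1$, contrary to (H2).

So $p\nmid l$, which gives the first two assertions. The preimage under $g_2$ of a ramified point of $g_1$ over $T$ lies in $\{0,\infty\}$. Since these two points are conjugate and $\deg g_2$ is odd, it is a single point. Now \eqref{tot} gives $\deg g_2=1$.

\medskip
$2^\circ$ We claim that $p\mid k$. Otherwise $1^\circ$ shows that $m=0$, that $2j\ge2n/3$, and that $g$ has no critical point in $K^*$. But the coefficients of $z^{M\pm j}$ in $B\,\theta A-A\,\theta B$ are nonzero, since $p\nmid k$. So this polynomial has at least $2j$ roots in $K^*$, of which at most four come from the factor $\gcd(A,B)^2$. This is a contradiction.

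A fiber of form (b) is now tame. Since $g_1$ cannot be tame with only one branch point, some heavy $T$ has form (a). Write $A=xA_1(u)+A_2(u)$ and $B=xB_1(u)+B_2(u)$. One of $B_1,B_2$ is a monomial, so $B(x,u_0)\ne0$ and $u_0$ determines $T$. The polynomial $\Delta=A_1B_2-A_2B_1$ is a nonzero constant times $(u-u_0)B(x_0,u)$. Hence at most two values have form (a), and $\phi=(x-x_0)/B(x,u_0)$ is constant if and only if $u_0$ is a double root of $\Delta$.

\medskip
$3^\circ$ Assume that the roots of $\Delta$ are simple. By Lemma~\ref{frob}, $k'\le2$. If $k'=1$, the only ramified point over $T$ has even index $Q\pm1\ge2n/3$. Since $n$ is odd, the fiber also has an unramified point, contrary to Lemma~\ref{val}.

So $k'=2$. Over each heavy value of form (a) there are two ramified points, of indices $Q+1$ and $Q-1$. Let $\iota$ generate the inertia group. By (H1), $\iota^{Q+1}$ and $\iota^{Q-1}$ act trivially for $g_1$, and hence so does $\iota^2\ne1$. Thus $\deg g_2>1$, and by $1^\circ$ no heavy value has form (b). So $g_1$ has at most two branch points, each with inertia group of order $2$. This is impossible for $n_1\ge3$.

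\medskip
$4^\circ$ Assume that $u_0$ is a double root of $\Delta$. Then $B(x_0,u_0)=0$, so
\[
\frac1{g-T}=\frac{b_1}{u-u_0}+\frac{b_2}{x-x_0}+b_3,
\]
where $b_1b_2\ne0$ because the trinomial $B(x,u)$ is irreducible. The common roots of $A$ and $B$ are the points with $(x,u)=(x_0,u_0)$. There is at most one, hence none. So $n=M$, and the fiber over $T$ consists of $k'$ points of index $Q$ and $j$ unramified points.

At a point of index $Q$ there is a local parameter $w$ with $1/(g-T)=w^{-Q}+\kappa w+\cdots$, where $\kappa$ is a fixed nonzero multiple of $x/(x-x_0)^2$. The point has shape $(Q,Q+1)$, and $\rho^{Q+1}=(-\kappa)^{-Q}$. Each value of $\kappa$ occurs at most twice, so $D\le2Q$ for the ramified pairs over $T$ by Lemma~\ref{loc}(iii). Lemma~\ref{key} gives $2Qk'\le8Q-8$, so $k'\le3$. Lemma~\ref{val} gives $k'\ne1$.

Consider the preimage under $g_2$ of a ramified point of $g_1$ over $T$. It shows that $\deg g_2$ is a power of $p$ times an integer that is at most $k'$. Since $n$ is odd and prime to $Qk'$, we get $\deg g_2=1$. If $j>1$, then $g$ is ramified at $0$, so $g(0)$ is heavy and has form (b). Then $2j\ge2n/3$ and $k\ge2n/3$, which forces $k=2j$ and $M=3$. Hence $j=1$, $k'=2$ and $n=2Q+1$.

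The orbits of $I_T$ now have sizes $1,Q,Q$. So there are exactly two nondiagonal orbitals, each of valency $Q$. Since $nQ$ is odd, neither is symmetric. Thus $\Gamma$ is $2$-homogeneous but not $2$-transitive. By Kantor's theorem \cite{Kan}, $\Gamma\le\mathrm{A\Gamma L}(1,n)$, so the stabilizer of two points has order at most $\log_3n$. But the stabilizer in $I_T$ of a ramified root also fixes the unramified root, and it has order at least $(Q-1)/2$ by Lemma~\ref{loc}(i). For large $n$ this is a contradiction.

\subsection{Necessity, the case of six exponents}\

Here $m\in\{1,2\}$. Order the terms so that
\[
A=a_1z^M+a_2z^m+a_3z^a,\qquad B=a_1^q+a_2^qz^{M-m}+a_3^qz^{M-a}.
\]
Lift the six exponents to $\Lambda$ as in \S\ref{seq}. They become six distinct points that generate $\Lambda$ and are symmetric about a center. The rank of $\Lambda$ is $2$ or $3$, the map $\ell$ is onto, and $\|\ell\|\asymp n$. For $T\in K^*$, call an irreducible $U\in K[\Lambda]$ {\em bad} if it divides both $\Phi_T$ and $\theta\Phi_T$.

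\begin{lem}\label{bad}
If $U$ is bad, then $\Lambda$ has rank $2$ and, up to a unit, $U=X^w-u_0$ with $w$ primitive.
\end{lem}

\begin{proof}
In rank $3$, the Newton polytope of $\Phi_T$ is an octahedron with primitive edges, so $\Phi_T$ is irreducible. It does not divide $\theta\Phi_T$, since its exponents are not all congruent modulo $p$. So the rank is $2$. Suppose that the Newton polygon of $U$ is not a segment, and let $\Pi$ be the Newton polygon of $\Phi_T$.

First assume that an edge of $\Pi$ contains three of the six points. Then, up to a unit, $\Phi_T=xF_1(u)+F_2(u)$ for a basis $x,u$ of monomials, where $F_1,F_2$ are trinomials as in (T2). Thus $U=\Phi_T/\gcd(F_1,F_2)$ is a simple factor, and $U\mid\theta U$. Since $\ell$ is onto, it follows that $\theta u\ne0$ and that $F_1/\gcd(F_1,F_2)$ is a nonconstant polynomial in $u^p$. This contradicts (T3).

So each edge of $\Pi$ carries a binomial. For two nonparallel edges, this binomial and its image under $\theta$ are both divisible by an edge polynomial of $U$. The endpoints of these edges, and of the opposite edges, therefore have congruent $\ell$-values modulo $p$. If $\Pi$ is a parallelogram, then some $\theta\Phi_T-c\,\Phi_T$ is nonzero with at most two terms, and $U$ cannot divide it. If $\Pi$ is a hexagon, its vertices form two opposite triples that lie in two different classes modulo $p$. Then $U$ divides both of the corresponding trinomials. In terms of two independent monomials these define a line and an irreducible conic, so they have finitely many common zeros. This is a contradiction.
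\end{proof}

If $X^w-u_0$ is bad, the six points lie in rows parallel to $w$, with at least two points in each row. By symmetry the pattern is $3+3$ or $2+2+2$.

There is at most one large direction $w$ with such a pattern. To see this, let $\pm w_1,\pm w_2,\pm w_3$ be the points relative to the center, and let $\sum v_iw_i=0$ be their primitive relation. Pattern $3+3$ means that $v_1\pm v_2\pm v_3=0$ for some signs, and pattern $2+2+2$ means that two of the $|v_i|$ agree. In both cases no $v_i$ is zero, and $\sum v_i$ is even because the $m_i$ are odd. So two directions occur only if the $|v_i|$ are $1,1,2$. Then the points form a $2\times3$ grid, and one of its two directions is small because $m\le2$.

Let $E$ be the product of the bad factors of $\Phi_T$ with large direction, taken with their multiplicities in $\Phi_T$. Call $T$ {\em special} if $E\ne1$. The bad factors with small direction have $o(n)$ roots. The product $\Psi$ of the factors that are not bad is coprime to $\Phi_T/\Psi$ and to $\theta\Psi$. So Lemma~\ref{gcd} gives, uniformly in $T$:
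\begin{equation}\label{few}
\begin{minipage}{0.85\textwidth}
counted with multiplicity, only $o(n)$ roots of $(\Phi_T/E)|$ are multiple roots of $\Phi_T|$.
\end{minipage}
\end{equation}
In particular, heavy values are special, so the large direction $w$ exists. Put $u=X^w$ and $k=\ell(w)>0$. Then $k\gg n$, $E$ is a polynomial in $u$, and
\begin{equation}\label{sT}
s(T)\le k\deg E+o(n).
\end{equation}

\medskip
{\bf Case 1.} Assume that the pattern is $3+3$. The row of $0$ contains neither $m$ nor $M$, so it contains $M-m$. It cannot contain $M-a$, since then $k=e=o(n)$. Hence $a=k\sigma'$ and $M-m=k\tau'$ for fixed coprime $\sigma'<\tau'$. With $x=z^m$, we have $A=xA_1+A_2$ and $B=xB_1+B_2$, where
\[
A_1=a_1u^{\tau'}+a_2,\quad A_2=a_3u^{\sigma'},\quad B_1=a_3^qu^{\tau'-\sigma'},\quad B_2=a_1^q+a_2^qu^{\tau'}.
\]
The polynomial $E$ divides the trinomials $F_i=A_i-TB_i$, so $\deg E\le2$ by (T2). It also divides $\Delta=A_1B_2-A_2B_1$, which is a quadratic polynomial in $u^{\tau'}$. A root $u_0$ of $E$ determines $T=A_1(u_0)/B_1(u_0)$.

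\medskip
$1^\circ$ Assume that $p\nmid k$. Then $E=(u-u_0)^2$ for each special $T$, so there are at most $\tau'$ special values. By \eqref{few}, over each of them the ramified pairs that are not wild have total weight at most $k+o(n)$, and the wild points have total index $o(n)$. So the wild pairs there have $D=o(n)$ by Lemma~\ref{loc}. The same holds for the ramified pairs in all other fibers, by \eqref{state} and \eqref{sT}. Pairs with $D=o(n)$ thus have total weight at least $2n-\tau'k-o(n)=n-o(n)$, contrary to Lemma~\ref{key}.

\medskip
So $p\mid k$. Then $E=\gcd(F_1,F_2)$ and $\theta\Phi_T=mxF_1$, so every ramified point over $T$ is a zero of $E(z^k)$. By (T1), $H$ is squarefree. Hence $m=1$ and $M=k\tau'+1$. Since $e$ divides $M-a\equiv1\pmod k$ and $M-1$, it divides $\tau'$. For a heavy $T$, (H1) and \eqref{sT} give $\tau'\le4$. If $\tau'$ is even, $n$ is odd by \eqref{odd}. Applying (H1) again, we get $\tau'\in\{2,3\}$ and $\deg E=2$.

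\medskip
$2^\circ$ Assume that $\tau'=2$. The type is $(1+2k,1-2k,-1)$, and $\Phi_T=a_1(z+c)E(u)$ with $E$ monic. Changing the signs of the terms that come from $B$ gives
\[
\frac{g-T}{g+T}=\frac{z+c}{z-c}\cdot\frac{E(u)}{E(-u)}.
\]
Since $E$ is a trinomial, $E(u)$ and $E(-u)$ are coprime. By Lemma~\ref{frob}, applied to $T$ and to $-T$, every zero of $E(z^k)E(-z^k)$ is $\pm c$. Hence $k=Q$ and $E=(u+\epsilon c^Q)^2$ with $\epsilon=\pm1$. The critical points of $g$ are then $\pm c$. They are permuted by $z\mapsto z^{-q}$, so $c^{q+1}=\pm1$. Thus the type and the coefficients are as in (ii), and (ii) holds by \S\ref{suff}. This is a contradiction.

\medskip
$3^\circ$ Assume that $\tau'=3\ne p$, and let $T$ be heavy. We claim that $E$ and $\Delta/E$ are coprime. The roots of $\Delta$ have multiplicity at most $2$, so otherwise $E$ has distinct roots $u_0,u_1$ and $\Delta$ is a constant times $(u^3-u_0^3)^2$. Then $u_0^3=u_1^3$, and $A_1/B_1$ takes the same value at $u_0$ and $u_1$. This forces $u_0=u_1$, which proves the claim.

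Thus Lemma~\ref{frob} applies, with $\phi$ of degree one. Since $k$ is even, we get $k'=2$, and the ramified points over $T$ have indices $\nu Q\pm1$. If $\iota$ generates $I_T$, then $\iota^{\nu Q+1}$ and $\iota^{\nu Q-1}$ each move at most $k+2<n/2$ roots. By (H1), the inertia group of $g_1$ over $T$ has order $2$. By \eqref{sT}, $g_1$ has an unramified point over $T$. Since $\deg\Delta=6$, there are at most three heavy values. So $2n_1-2\le3(n_1-1)/2$, which is a contradiction.

\medskip
$4^\circ$ Assume that $\tau'=3=p$, and let $T$ be heavy. Then $e=1$. By (T1), $F_2$ is squarefree, so $E$ has two distinct roots and $\Delta$ is a constant times $E^3$. We have
\[
g-T=\frac{F_2}{B_2}+\frac{\Delta}{B_2}\cdot\frac zB.
\]
Consider one of the $2k'$ zeros of $E(z^k)$. There $B_2\ne0$, and $F_2/B_2$ and $\Delta/B_2$ are $Q$th powers that vanish to orders $Q$ and $3Q$. The function $z/B$ is a unit with nonzero derivative, or it has a simple pole. The latter happens only at the at most two common roots of $A$ and $B$. Accordingly, the point has shape $(Q,2Q+1)$ or $(Q,2Q-1)$. So $d(T)\ge6k-4$. Both of $2Q\pm1$ are prime to $Q-1$, so $D\le4k'$ over $T$ by Lemma~\ref{loc}(ii). Lemma~\ref{key} gives $6k-4\le16k'-8$, which is false because $k\ge3k'$.

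\medskip
{\bf Case 2.} Assume that the pattern is $2+2+2$. Up to monomial factors, the middle row is a binomial of degree $i_1$ in $u$, and the outer rows are binomials of degree $i_2$. Since the six points generate $\Lambda$, we have $\gcd(i_1,i_2)=1$. So for heavy $T$ we have $E=u-u_0$ and $p\mid k$. By (H1) and \eqref{sT}, $i_1,i_2\le2$.

\medskip
$1^\circ$ Assume that $\{i_1,i_2\}=\{1,2\}$. Then $k\le M/2$, so $s(T)<2n/3$ for all $T$. By Lemma~\ref{min}, every nontrivial inertia group of $g_1$ has exponent $2$. It is therefore generated by one involution, which moves $n_1/2$ roots. The middle row has one term from $A$ and one from $B$, so $T$ is a fixed multiple of $u_0^{\pm i_1}$. An outer row then prescribes one of $u_0^{i_2}$, $u_0^{i_1+i_2}$, $u_0^{i_1-i_2}$. So there are at most three heavy values, and $2n_1-2\le3n_1/4$. This is a contradiction.

\medskip
Thus $i_1=i_2=1$. For heavy $T$,
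\[
\Phi_T=a_1(u-u_0)F(x),\qquad x=z^j,\qquad M=k+2j,
\]
where $F$ is a monic quadratic trinomial. Here $j\le2$, since $m\in\{j,2j\}$, and $k$ is odd. Exactly one of $2j$ and $k$ is an exponent of $A$.

\medskip
$2^\circ$ Assume that $2j$ is an exponent of $A$. Then $A$ contains one outer row and $B$ contains the other. So $u_0$ is determined, and $T$ is the only heavy value. Moreover, $B(x,u_0)$ is a nonzero multiple of $x$. We have $\theta g=a_1(u-u_0)\,\theta(F/B)$, and the derivative of $F(x)/x$ has two simple zeros. Hence $d(T)\le k+O(1)$, contrary to (H2).

\medskip
$3^\circ$ Assume that $k$ is an exponent of $A$. Then $m=j$, the type is $(k+2j,k-2j,-k)$, and $e\le2$. So $n$ is odd. As before,
\[
\frac{g-T}{g+T}=\frac{u-u_0}{u+u_0}\,\phi(x),\qquad\phi(x)=\frac{F(x)}{F(-x)}.
\]
Differentiating shows that the other fibers have bounded total different, so no value other than $\pm T$ is heavy. We claim that the indices of all points over $\pm T$ have a common divisor that is at least $3$ and prime to $p$.

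If $k'=1$, each of the two fibers has a point of index at least $Q-2>n/2$, and its other points have index at most $2$. Since $n$ is odd, Lemma~\ref{val} shows that both fibers are totally ramified. Then $p\nmid n$ because $g$ is separable, and the claim holds.

Let $k'\ge3$. By Lemma~\ref{frob}, a wild point over $\pm T$ has index $Q$ and gives a critical point of $\phi$, so it satisfies $x^2=F(0)$. Since $\gcd(2j,k)=1$, each fiber has at most one wild point. As $Q<n/2$, (H1) shows that $g_1$ is tame. It has no branch points besides $\pm T$, so it is totally ramified over both. The claim follows, with the divisor $n_1$.

The indices $1$, $2$ and $Q$ therefore do not occur over $\pm T$. So the zeros and poles of $\phi(z^j)$ are exactly the $2k'$ roots of $z^{2k}=u_0^2$. Their number is $2j$ if $F$ is a square, and $4j$ otherwise. Since $k'$ is odd and $j\le2$, $F$ is a square and $j=k'=1$. Thus $\Phi_T=a_1(z^Q+c^Q)(z+\epsilon c)^2$ for some $c$ and $\epsilon=\pm1$. As in Case~1, $2^\circ$, we get $c^{q+1}=\pm1$, and (ii) holds.

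This last contradiction completes the proof of Theorem~A.

\medskip
\noindent{\bf Remark.} Necessarily $M_0\ge9$. Take the type $(9,1,-7)$ with coefficients $(1,6,-3)$, and let $q\equiv\pm5\pmod{12}$. Then $A$ and $B$ are coprime, and $-g$ is the triplication formula for the lemniscatic sine $\operatorname{sl}$. The nondiagonal components of $g(x)=g(y)$ are the curves $(\operatorname{sl}u,\operatorname{sl}(u+\omega))$, where $\omega$ has order $3$. On such a component, $y^4=\eta$ when $x=0$ and $y^4=1/\eta$ when $x=\infty$, where $\eta=-3\pm2\sqrt3$. Since $\eta^q\ne\eta$, no component is fixed by $z\mapsto z^{-q}$. So $g$ is exceptional, and $f$ is a PP whenever $\gcd(r,q-1)=1$.

\section{Proof of Theorem B}

Since $\deg g<p$, the function $g$ is separable and tame, and it is exceptional by Lemma~\ref{weil}. We use only this and the fact that $A$ and $B$ have at most $t$ terms and degree less than $p$. Assume that there is a sequence of such functions for which the least possible degree of $G$ tends to infinity. Then $p\to\infty$.

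Lift $A$ and $B$ as in \S\ref{seq} and cancel their common factors. This gives $\mathbf g=\mathbf A/\mathbf B$ with $\mathbf g|=g$, where $\mathbf A,\mathbf B$ are coprime with fixed supports. We may assume that $0$ lies in one of the supports and that together they generate $\Lambda$. The rank of $\Lambda$ is at least $2$, since otherwise we could take $G=\mathbf g$. The values of $\ell$ on the supports lie in an interval of length less than $p$. By Lemma~\ref{gcd}, $n=\deg g\asymp\|\ell\|$.

Let $X_i=X^{w_i}$, where the $w_i$ form a basis of $\Lambda$. Write
\[
\mathbf B\,d\mathbf A-\mathbf A\,d\mathbf B=E\omega,\qquad\omega=\sum_i\omega_i\frac{dX_i}{X_i},
\]
where $E,\omega_i\in K[\Lambda]$ and the $\omega_i$ have no common factor. Put $V=\sum\ell(w_i)\omega_i$, so that $\mathbf B^2\theta\mathbf g=EV$. Put $\Phi_T=\mathbf A-T\mathbf B$ and $\Phi_\infty=\mathbf B$.

\medskip
$1^\circ$ We claim that $V|$ has $o(n)$ zeros in $K^*$, counted with multiplicity. Let $U$ be an irreducible factor of $\Phi_T$ of multiplicity $\nu$. The values of $\ell$ on its support are distinct modulo $p$, so $U\nmid\theta U$. Hence $U^{\nu-1}$ is the exact power of $U$ in $EV$. It also divides $E$. So $V$ is coprime to every $\Phi_T$, and only boundedly many $\Phi_T$ have a multiple factor. Let $\Sigma$ consist of these $T$ together with $g(0)$ and $g(\infty)$.

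For $P\in K^*$ with $g(P)=T$, let $c_P$ be the order of $\gcd(\mathbf A|,\mathbf B|)$ at $P$. Then
\[
\operatorname{ord}_PV|\le2c_P+e_P-1\le2\operatorname{ord}_P\Phi_T|.
\]
By Lemma~\ref{gcd}, the fibers over $\Sigma$ contain $o(n)$ zeros of $V|$. The same lemma gives $\sum c_P=o(n)$, and $s(T)=o(n)$ uniformly for $T\notin\Sigma$. Then $\sum_{T\notin\Sigma}d(T)=o(n)$ by Lemma~\ref{key}. The claim follows.

\medskip
$2^\circ$ We claim that, after multiplication by a monomial, all exponents of $\omega$ are small. Order the monomials by $\ell$. Subtracting a multiple of $\mathbf B$ from $\mathbf A$, we may assume that their lowest exponents $w,w'$ are distinct. The lowest term of $E\omega$, and hence that of $\omega$, is then a monomial times $dX^{w-w'}/X^{w-w'}$. Since $0<|\ell(w-w')|<p$, it gives a nonzero term of $V$. The same holds for the highest term. The claim now follows from $1^\circ$.

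\medskip
$3^\circ$ Let $\Lambda_0\ne\Lambda$ be the lattice of small elements, and let $S$ be the subtorus on which all $X^w$ with $w\in\Lambda_0$ equal $1$. By $2^\circ$, $\omega$ is invariant under $S$. So for $s\in S$, the functions $\mathbf g(sX)$ and $\mathbf g(X)$ have proportional differentials. Their degrees are bounded and $p$ is large, so they are algebraically dependent by the Jacobian criterion. Thus $S$ acts on the algebraic closure of $K(\mathbf g)$ in $K(\Lambda)$. By L\"uroth's theorem this field is $K(\mathbf h)$, and since $S$ is a torus we may choose $\mathbf h$ to be an eigenfunction. Hence
\[
\mathbf g=G(\mathbf h),\qquad\mathbf h=X^w\mathbf h_0,\qquad\mathbf h_0\in K(\Lambda_0),
\]
where $G$ and $\mathbf h$ have bounded degree. The element $w$ is large because $n\asymp\|\ell\|$, and $\mathbf h$ is not a monomial because $\Lambda$ has rank at least $2$.

Put $h=\mathbf h|$, replacing it by its reciprocal if necessary. Then $\deg h\asymp n$, and $h$ has a zero at $0$ and a pole at $\infty$, both of order $\deg h-o(n)$. It also has a zero or a pole in $K^*$. Such zeros and poles have bounded order, because a polynomial with $N$ terms and degree less than $p$ has no nonzero root of multiplicity $N$. After extracting a root of bounded order, we may assume that $h$ is not a proper power in $K(z)$. This preserves the properties just listed, and $[K(h):K(g)]$ remains bounded.

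\medskip
$4^\circ$ We claim that $h$ is exceptional. The compositum of $K(h)$ and its Frobenius conjugate is a field $K(h_1)$ of bounded degree over $K(h)$. Write $h=G_1(h_1)$. In view of the orders of $h$ at $0$ and $\infty$, the function $G_1$ is totally ramified over $0$ and over $\infty$. So $h$ is a $(\deg G_1)$th power, and $\deg G_1=1$. Thus $K(h)$ is Frobenius stable, and $h$ is a right factor of $g$.

\medskip
$5^\circ$ We now apply Section~3 to $h$. Since $h$ is tame and is not a monomial, it has a critical point $P$ with $T=h(P)\in K^*$. The points $0$ and $\infty$ account for all but $o(n)$ of the different, so $s(T)=o(n)$. Let $Z$ be a nondiagonal component of $h(x)=h(y)$ through $(P,P)$. By Lemma~\ref{key}, its valency is $o(n)$. By Lemma~\ref{val}, $Z$ has no point at which exactly one coordinate is $0$, or exactly one is $\infty$. The equation $h(x)=h(y)$ then shows that $x$ and $y$ have the same divisor on the normalization of $Z$. Hence $y/x$ is constant on $Z$. Since $(P,P)\in Z$, the constant is $1$, which is a contradiction.

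\medskip
This proves the first assertion. If $\gcd(A,B)=1$, then $\deg g=M$ and $A,B\in K[z^k]$, so $k$ divides every $m_i$. For a primitive type, $k=1$ and $M=\deg G\le C(t)$. The proof of Theorem~B is complete.

\begin{thebibliography}{99}

\bibitem{AS} F. Amoroso and M. Sombra, {\it Factorization of bivariate sparse polynomials}, arXiv:1710.11479.

\bibitem{ASZ} F. Amoroso, M. Sombra, U. Zannier, {\it Unlikely intersections and multiple roots of sparse polynomials}, Math. Z. {\bf 287} (2017), 1065--1081.

\bibitem{AP} Y. Aubry and M. Perret, {\it A Weil theorem for singular curves}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin, 1996, 1--7.

\bibitem{Bab} L. Babai, {\it On the order of uniprimitive permutation groups}, Ann. of Math. {\bf 113} (1981), 553--568.

\bibitem{BPS} D. Bartoli, M. Pal, P. St\u anic\u a, {\it A proof of a conjecture on permutation trinomials}, arXiv:2410.22692.

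\bibitem{BT} D. Bartoli and M. Timpanella, {\it A family of permutation trinomials over $\F_{q^2}$}, Finite Fields Appl. {\bf 70} (2021), 101781.

\bibitem{BG} T. C. Burness and R. M. Guralnick, {\it Fixed point ratios for finite primitive groups and applications}, Adv. Math. {\bf 411} (2022), 108778; arXiv:2112.03967.

\bibitem{DZ1} Z. Ding and M. E. Zieve, {\it Determination of a class of permutation quadrinomials}, arXiv:2203.04216.

\bibitem{DZ2} Z. Ding and M. E. Zieve, {\it Some classes of permutation pentanomials}, arXiv:2501.04115.

\bibitem{FGS} M. D. Fried, R. Guralnick, J. Saxl, {\it Schur covers and Carlitz's conjecture}, Israel J. Math. {\bf 82} (1993), 157--225.

\bibitem{FFLW} S. Fu, X. Feng, D. Lin, Q. Wang, {\it A recursive construction of permutation polynomials over $\F_{q^2}$ with odd characteristic from R\'edei functions}, arXiv:1712.07890.

\bibitem{FZ} C. Fuchs and U. Zannier, {\it Composite rational functions expressible with few terms}, J. Eur. Math. Soc. {\bf 14} (2012), 175--208.

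\bibitem{GMS} R. M. Guralnick, P. M\"uller, J. Saxl, {\it The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. {\bf 162} (2003), no. 773.

\bibitem{GTZ} R. M. Guralnick, T. J. Tucker, M. E. Zieve, {\it Exceptional covers and bijections on rational points}, Int. Math. Res. Not. (2007), rnm004.

\bibitem{Hou} X. Hou, {\it Determination of a type of permutation trinomials over finite fields, II}, Finite Fields Appl. {\bf 35} (2015), 16--35.

\bibitem{HTZ} X. Hou, Z. Tu, X. Zeng, {\it Determination of a class of permutation trinomials in characteristic three}, arXiv:1811.11949.

\bibitem{Kan} W. M. Kantor, {\it $k$-homogeneous groups}, Math. Z. {\bf 124} (1972), 261--265.

\bibitem{Tim} M. Timpanella, {\it A complete characterization of a family of permutation trinomials over $\F_{p^2}$}, arXiv:2606.08809.

\bibitem{Zie09} M. E. Zieve, {\it On some permutation polynomials over $\F_q$ of the form $x^rh(x^{(q-1)/d})$}, Proc. Amer. Math. Soc. {\bf 137} (2009), 2209--2216.

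\bibitem{Zie13} M. E. Zieve, {\it Permutation polynomials on $\F_q$ induced from R\'edei function bijections on subgroups of $\F_q^*$}, arXiv:1310.0776.

\end{thebibliography}

\end{document}
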